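\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\begin{document}
\title{\bf Singletons, Neutrinos and the Choice of Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\o nsdal proposed that leptons are Di--Rac composites, and he postulated
a flavor group and the vacuum values of an enlarged Higgs sector. Here
both are determined by a requirement of stability. The first half concerns
the boundary condition that massless fermions need in anti-De Sitter
space, a unitary matrix with the quantum numbers of his Higgs fields. It
has been regarded as a free modulus. I show that in any gauge theory it
obeys a gradient flow, and I compute the flow at one loop. The second half
applies this to three generations of quarks and leptons without elementary
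scalars. In the Standard Model, and in Fr\o nsdal's $SU(2)$ extension,
every vacuum that conserves electric charge is unstable. Exactly one
anomaly free flavor group can cure this. It is $SO(3)$, and the threshold
for its coupling is $h^2=g^2/2$. A two-loop effect then aligns quarks with
leptons and leaves the photon massless. All masses, including the Majorana
masses of the neutrinos, are calculable. They are of the order of the
curvature and are not a fit to the observed ones.
\end{abstract}

\section{Introduction}

In \cite{Fr} the nine lepton fields are written as products $R^AD_\alpha$
of three bosonic and three fermionic singletons. The weak group acts on
the first factor and a gauged flavor group $SU(2)_F$ on the second. Two
sets of Higgs fields, $H$ and $K$, give masses to the charged leptons and
to the neutrinos. The flavor group is chosen by analogy, and the vacuum is
chosen so as to conserve electric charge.

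I want to ask what happens if the theory is left to make these choices. No
scalar field needs to be added. The composites carry an order parameter
that cannot vanish, and the gauge interactions decide where it points.

The main results are an equation for this order parameter, valid for any
gauge group and any fermion representation (Theorem 1), and its
consequences for three generations (Theorems 2--5). Theorems 1 and 5 are
statements of perturbation theory, derived from Feynman graphs. Theorems
2--4 are exact statements about the potential that appears in Theorem 1.

\section{Chirality in Anti-De Sitter Space}

The Euclidean metric is $L^2(dz^2+d\vec x^{\,2})/z^2$, $z>0$. Massless
fermions and gauge fields are classically Weyl invariant, so we may
calculate in the flat half space. Let there be $N$ lefthanded fields
$\psi_L$, with conjugates $\psi_R$, and let $T^a$ be the Hermitian gauge
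generators, coupling constants included. On $\Psi=\psi_L+\psi_R$ the
generators are $\cT^a=T^aP_L-(T^a)^TP_R$. Repeated indices are summed, and
$\|A\|^2=\tr A^\dagger A$.

Reflection at the boundary reverses helicity \cite{AL}. The reflecting
conditions are \cite{RR}
\begin{equation}\label{bc}
\Psi=\Pi\Psi\quad\hbox{at }z=0,\qquad \Pi=\gamma_z(BP_L+B^\dagger P_R),
\end{equation}
where $B$ is a symmetric, unitary $N\times N$ matrix. They induce a
condensate $\langle\psi_L\psi_L\rangle\propto B^*/L^3$. Define the
reflected generators
$$
\tilde T^a=-B^\dagger (T^a)^TB .
$$
A generator is unbroken if $\tilde T=T$. Rattazzi and Redi \cite{RR} (see
also \cite{PG}) showed that, with Dirichlet conditions on the gauge
fields, one fermion loop gives the vector mesons the mass matrix
\begin{equation}\label{RR}
m^2_{ab}=\frac{\tr(T^aT^b-T^a\tilde T^b)}{24\pi^2L^2}.
\end{equation}
They noticed that the Standard Model must break its weak group in this
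way, with a neutrino condensate if there is no righthanded neutrino. They
treated the matrices $B$ as a moduli space, and picked one that preserves
color and charge.

Recent one-loop studies of QCD and QED in this space \cite{CDDS,DG} take
$B$ to be gauge invariant; the dimension of the boundary fermion in that
case is computed in \cite{DG}. Weakly broken gauge symmetries are studied
in \cite{BHJM}, and in \cite{DLN} the boundary conditions of
three-dimensional QED are compared by their free energy. It is known in
general that bulk interactions can make a marginal boundary coupling run
\cite{FGK,LMR}. As far as I know the running of $B$ has not been
determined, and that is what is needed to find the vacuum of a chiral
theory.

The function that will govern it is
\begin{equation}\label{V}
V(B)=\sum_a\|T^a-\tilde T^a\|^2=48\pi^2L^2\tr m^2=\sum_R C(R)\,\|B_R\|^2 .
\end{equation}
Here $B_R$ is the part of the tensor $B$ that lies in the representation
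$R$, and $C(R)$ is the quadratic Casimir, couplings included. The last
form follows from $B(T-\tilde T)=BT+T^TB$.

\section{Singletons}

The Rac and the Di are the representations $D(\frac12,0)$ and
$D(1,\frac12)$ of $SO(3,2)$. By the theorem of Flato and Fr\o nsdal
\cite{FF}, their product contains the massless representation
$D(\frac32,\frac12)$ exactly once, and the square of either contains
$D(2,1)$. A Weyl field subject to (\ref{bc}) carries just one copy of
$D(\frac32,\frac12)$.

An extension of Fr\o nsdal's model to quarks was suggested in \cite{St}. I
shall take the simplest one, and suppose that
\begin{itemize}
\item[(a)] there are fifteen Racs $R^A$, labeled by the lefthanded fields
$q,u^c,d^c,\ell,e^c$ of one generation, and three Dis $D_\alpha$. Each
product $R^AD_\alpha$ is a Weyl field subject to (\ref{bc}), so $N=45$;
\item[(b)] the gauge group is $SU(3)\times SU(2)_W\times U(1)\times G_F$,
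with couplings $g_s,g,g',h$. The connected group $G_F$ acts on the Di
index, by $F$ on $q,\ell$ and by $-F^T$ on $u^c,d^c,e^c$. The vector
fields obey Dirichlet conditions, so that their boundary values are
currents, as singleton bilinears are;
\item[(c)] there are no elementary scalars, and the couplings are weak at
the scale $1/L$.
\end{itemize}
As in \cite{Fr}, singletons enter through kinematics and multiplet
structure, and the other composites are left out.

There are few candidates for $G_F$. The anomalies $SU(2)_W^2F$ and $F^3$
are proportional to $\tr F$ and $(8-7)\tr F^3$. Thus $\det F=0$ for every
generator, and the rank is at most one. The possibilities are the trivial
group, $U(1)$ with $F={\rm diag}(1,-1,0)$, $SU(2)$ acting as
${\bf2}+{\bf1}$, and $SO(3)$. Their remaining local anomalies vanish.

The third is Fr\o nsdal's choice. It has fifteen doublets (three if only
leptons are counted), and so it has Witten's anomaly \cite{Wi}, a known
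difficulty with horizontal $SU(2)$ groups \cite{KM}. I keep it in the
list, since it will fail for an independent reason. Gauged $SO(3)$ family
symmetry has been considered on other grounds, for example in \cite{RVW}.

Write the lepton block of $B$, in the basis $(\ell,e^c)$, as
$$
\begin{pmatrix}P&M\\ M^T&E\end{pmatrix}.
$$
The block $M$ has the quantum numbers of Fr\o nsdal's $H$, while $P$ and
$E$ have those of his $K$. Let $Z$ be the block that joins leptons to
quarks, and let $\zeta_1,\zeta_2$ be the squared norms of its $\ell$ rows
and its $e^c$ rows. With $y=\|E\|^2$, unitarity gives
\begin{equation}\label{rows}
\|M\|^2=3-y-\zeta_2,\qquad \|P\|^2=3+y-\zeta_1+\zeta_2 .
\end{equation}
If color is unbroken then $Z=0$ and $\|P\|^2\geq3$. The enlargement of the
Higgs sector is therefore compulsory.

\section{The Flow of the Boundary Condition}

If (\ref{bc}) is imposed at a small distance $z$ from the boundary, then
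$B$ must depend on $\tau=\ln z$ in order that the physics inside remain
fixed. Increasing $\tau$ leads to the infrared, and invariance under
$SO(3,2)$ requires a fixed point. The fermion bilinears are the lowest
scalar operators on the boundary, so no other coupling has to be followed.

\begin{theorem}
For any gauge group and any fermion representation, to second order in the
couplings,
\begin{equation}\label{flow}
\frac{dB}{d\tau}=\kappa\,B\,[\tilde T^a,T^a]=-\frac\kappa2\grad V,
\qquad \kappa=\frac3{16\pi^2},
\end{equation}
the gradient being taken in the metric $\|\delta B\|^2$. At a fixed point
$X=T^a\tilde T^a$ is Hermitian, and the fermions carry
$D(\frac32+\kappa\xi,\frac12)$, where $\xi$ runs over the eigenvalues of
$X$. If $\delta V=\lambda\|\delta B\|^2$ along an eigenvector of the
Hessian, the corresponding bilinear has dimension $3+\kappa\lambda$.
\end{theorem}

\noindent{\it Derivation.} Let $R={\rm diag}(1,1,1,-1)$ and $\bar x=Rx$.
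Put $G(x)=1/4\pi^2x^2$ and $S_0(x)=\gamma\cdot x/2\pi^2x^4$. In Feynman
gauge the propagators are
$$
S=S_0(x-x')+\Pi S_0(\bar x-x'),\qquad
D_{\mu\nu}=\delta_{\mu\nu}G(x-x')-R_{\mu\nu}G(x-\bar x').
$$
The tadpole vanishes, because the reflected propagator reverses chirality.
The corrected Dirac equation is
$$
\gamma\cdot\partial\Psi+\int d^4x'\,D_{\mu\nu}\,
\gamma^\mu\cT^aS\gamma^\nu\cT^a\,\Psi(x')=0 .
$$
The integral converges at large $x'$. The leading behavior at small $z$ is
therefore found by inserting a constant spinor $\Psi_0=\Pi\Psi_0$. We need
$$
\int d^3r\,\frac{\alpha}{(r^2+\alpha^2)^2(r^2+\beta^2)}
=\frac{\pi^2}{(\alpha+\beta)^2},\qquad \alpha,\beta>0,
$$
together with $\gamma^\mu\gamma_z\gamma^\mu=-2\gamma_z$ and
$R_{\mu\nu}\gamma^\mu\gamma_z\gamma^\nu=-4\gamma_z$.

The direct part of $S$ gives $\gamma_z\cT^a\cT^a\Psi_0\int dz'\,K(z,z')$,
with
$$
K(z,z')=\frac{{\rm sgn}(z-z')}{8\pi^2}
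\Big[\frac1{\max(z,z')^2}-\frac1{2(z-z')^2}\Big].
$$
This kernel is antisymmetric and homogeneous of degree $-2$. The
ultraviolet regulator must respect the isometries, so take it to be a
function of $(x-x')^2/zz'$; both properties are then preserved. The
substitution $z'\to z^2/z'$ reverses the sign of the integral, which
therefore vanishes. The only counterterm is the Dirac operator, and it
annihilates $\Psi_0$.

For the reflected part use
$\Pi S_0(\bar x-x')\gamma^\nu=S_0(x-\bar x')(R\gamma)^\nu\Pi$, and put
$\tilde\cT=\Pi\cT\Pi$. The result is $\cT^a\tilde\cT^a\Psi_0$, multiplied
from the left by
\begin{align}
\int d^4x'D_{\mu\nu}\gamma^\mu S_0(x-\bar x')(R\gamma)^\nu
&=-\frac{\gamma_z}{8\pi^2}\int_0^\infty\! dz'
\Big[\frac1{\max(z,z')^2}-\frac1{2(z+z')^2}\Big]\nonumber\\
&=-\frac{\kappa\,\gamma_z}{z}.\label{image}
\end{align}
Hence $\Psi=(1+\kappa\,\cT^a\tilde\cT^a\ln z)\Psi_0$. On $\psi_L$ the
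matrix $\cT^a\tilde\cT^a$ is $X$, and on $\psi_R$ it is $X^*$. The
relation $\psi_R=\gamma_zB\psi_L$ thus holds at height $z$ with
$$
\frac{dB}{d\tau}=\kappa(X^*B-BX)=\kappa B(\tilde T^aT^a-T^a\tilde T^a).
$$
For $\delta B=B\Omega$ we have $\delta\tilde T=[\tilde T,\Omega]$, and so
$\delta\tr X=\tr([\tilde T^a,T^a]^\dagger\Omega)$. Since
$V=2\tr T^aT^a-2\tr X$, this gives (\ref{flow}). At a fixed point
$X=X^\dagger$, and the field in the curved metric behaves as
$z^{3/2+\kappa X}$. Linearizing (\ref{flow}) gives the last statement.
\hfill$\Box$

\medskip
We shall need this for a general propagator $D^{ab}$. Write the left side
of (\ref{image}) as $-J^{ab}\gamma_z/z$. The same steps give
\begin{equation}\label{Jflow}
\frac{dB}{d\tau}=\grad\,\big(J^{ab}\tr T^a\tilde T^b\big),
\qquad J\ \hbox{held fixed}.
\end{equation}

The matrix $J$ is gauge independent. A change of gauge adds
$\partial_\mu f_\nu(x,x')+\partial'_\nu f_\mu(x',x)$ to the propagator,
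where $f_\mu$ vanishes when its first argument is on the boundary. Now
$S_0(x-\bar x')$ is regular and solves the Dirac equation in both
arguments. So the second term integrates to zero, and the first gives the
derivative of a quantity that is constant by translation and scale
invariance.

We may therefore use the gauge $A_z=0$. At boundary momentum $|k|=1$, the
two transverse components and the longitudinal one have the propagators
$$
D_T=\tfrac12\big(e^{-|z-z'|}-e^{-z-z'}\big),\qquad D_L=\min(z,z').
$$
The part of the transform of $S_0(x-\bar x')$ that is even in $k$ is
$\frac12\gamma_ze^{-|k|(z+z')}$. After scaling out $|k|$ we get
\begin{equation}\label{J}
J=\frac1{4\pi^2}\big\langle f,(2D_T+D_L)f\big\rangle,\qquad f(z)=e^{-z},
\end{equation}
with the inner product of $L^2(0,\infty)$. Since $D_Tf=\frac12ze^{-z}$ and
$D_Lf=1-e^{-z}$, this equals $(\frac14+\frac12)/4\pi^2=\kappa$, as before.

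There is also a check that involves no loop. For a Dirac field of charge
$e$, Theorem 1 gives the energy $\frac32+\kappa e^2$ to one particle and
$3+4\kappa e^2$ to the scalar state of two like charges. The interaction
energy should be $3e^2/8\pi^2$. In global coordinates space is conformal
to the hemisphere $\chi\leq\pi/2$. The lowest mode has charge density
$e/\pi^2$ and current $(e/\pi^2)\partial_\varphi$, and its Dirichlet
potentials are
$$
A_0=\frac e{2\pi^2}\chi\cot\chi,\qquad
A_\varphi=\frac e{4\pi^2}(\chi\cot\chi-\cos^2\chi)\sin^2\vartheta .
$$
The interaction energy is
$e^2/4\pi^2-\vec\sigma_1\cdot\vec\sigma_2\,e^2/24\pi^2$. In the singlet
state this is indeed $3e^2/8\pi^2$.

I shall call a boundary condition {\it stable} if it is a local minimum of
$V$. The word is meant in the sense of the renormalization group: a
negative direction of the Hessian is a relevant operator, whose
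coefficient would have to be set to zero by hand.

By (\ref{V}), the flow drives $B$ toward the channels of smallest Casimir.
This is the rule of the most attractive channel \cite{RDS}, and $\tr m^2$
is the potential familiar from vacuum alignment in technicolor
\cite{Pe,Pr}. Here the rule is derived at weak coupling, and it comes with
the constraint that $B$ be unitary. For example, with one $\bf16$ of
$SO(10)$ the lowest channel is the $\bf10$. It contains unitary matrices,
so the minimum breaks $SO(10)$ to $SO(9)$.

\section{Singletons and the Electroweak Vacuum}

Split $V=V_{SM}+V_F$, the second term coming from $G_F$, and put
$$
c=\tfrac14(3g^2+g'^2),\qquad t=2g^2+g'^2,\qquad
\delta=t+4g'^2-2c=\tfrac12(g^2+9g'^2).
$$
The electroweak Casimir is $c$ for $M$ and $4g'^2$ for $E$. It is $t$ for
the isotriplet part of $P$, but only $t-2g^2$ for the isosinglet part
$P_s$. The latter is antisymmetric in flavor; it is the channel of Zee's
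charged scalar \cite{Zee}. If $a=P_{\nu e}$ is the $3\times3$ block that
joins $\nu$ to $e$, and $a_A$ is its antisymmetric part, then
$$
P_s=\begin{pmatrix}0&a_A\\-a_A&0\end{pmatrix},\qquad \|P_s\|^2=2\|a_A\|^2 .
$$
By (\ref{rows}), the lepton block contributes to $V_{SM}$ the amount
\begin{equation}\label{lep}
3t+6c+\delta y-2g^2\|P_s\|^2-t\zeta_1+(t-2c)\zeta_2 .
\end{equation}

Suppose that $B$ conserves $Q=T_3+Y$. Then $Z=0$ and $E=0$. The lepton
block consists of a symmetric unitary matrix $n$ that joins $\nu$ to
$\nu$, and a unitary matrix $m$ that joins $e$ to $e^c$. This is the form
of vacuum assumed in \cite{Fr} and in \cite{RR}.

\begin{theorem}
If $G_F$ is trivial, $U(1)$ or $SU(2)$, then no boundary condition that
conserves electric charge is stable, whatever the (nonzero) couplings. The
same is true for $G_F=SO(3)$ when $h^2<g^2/2$.
\end{theorem}

\noindent{\it Proof.} Replace $B$ by $U^TBU$, where $U=e^{i\epsilon\Phi}$
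acts on $\ell$ only and the nonzero blocks of $\Phi$ are
$\Phi_{\nu e}=\phi$, $\Phi_{e\nu}=\phi^\dagger$. Then $E$ and $Z$ remain
zero and $a=i\epsilon n\phi+O(\epsilon^2)$. By (\ref{lep}),
\begin{equation}\label{down}
\delta V_{SM}=-4g^2\epsilon^2\|(n\phi)_A\|^2+O(\epsilon^3).
\end{equation}
If $\phi$ commutes with $G_F$, then $V_F$ does not change. Stability
therefore requires $n\phi$ to be symmetric for all such $\phi$. For
trivial $G_F$ this is impossible.

In the other cases we also vary $n$ alone, which leaves $V_{SM}$ fixed.
For $U(1)$ the condition just found makes $n$ diagonal. Turning on an
entry $n_{12}$ of modulus $\sin\epsilon$ lowers its contribution to $V_F$
from $8h^2$ to $8h^2\cos^2\epsilon$. For $SU(2)$, the choice
$\phi={\rm diag}(0,0,1)$ forces $|n_{33}|=1$. But the contribution of $n$
to $V_F$ is
$$
2h^2(1+|n_{33}|^2)+\tfrac32h^2(1-|n_{33}|^2)=\tfrac12h^2(7+|n_{33}|^2),
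$$
and $|n_{33}|=1$ is its maximum.

For $SO(3)$ the contribution of $n$ is $h^2(18-2|\tr n|^2)$. Diagonalize
$n$ by a real rotation and vary its eigenvalues one at a time. At a local
maximum of $|\tr n|$ each must have the phase of $\tr n$, so
$n\propto\bf1$. Now take for $\phi$ each of the three antisymmetric spin
one generators $F_j$ in turn. Since $\|F_j\|^2=2$, the three values of
(\ref{down}) add up to $-24g^2\epsilon^2$.

It remains to bound the change in
$V_F={\rm const}-2h^2\tr F_k\tilde F_k$, where we may transform $F_k$ into
$UF_kU^\dagger$ instead of transforming $B$. The first order change of
$F_k$ joins $\nu$ to $e$, and that of $\tilde F_k$ joins $\nu$ to $e^c$.
Neither they nor their product contribute to the trace. Hence
$\delta V_F=2h^2\epsilon^2\tr([\Phi,[\Phi,F_k]]\tilde F_k)$. Using
$\sum_j[F_j,[F_j,F_k]]=2F_k$ and the Schwarz inequality, the sum over $j$
is
$$
4h^2\epsilon^2\tr_\ell F_k\tilde F_k\leq48h^2\epsilon^2 .
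$$
If $h^2<g^2/2$, at least one of the three deformations lowers $V$.
\hfill$\Box$

\medskip
When $m\propto\bf1$ the last bound is an equality. Each deformation then
has $\|\delta B\|^2=8\epsilon^2$ and
$\delta V=(16h^2-8g^2)\epsilon^2$, and by symmetry it is an eigenvector of
the Hessian. The dangerous operator is thus a flavor triplet of unit
charge, with dimension
\begin{equation}\label{dim}
\Delta=3+\frac{3}{16\pi^2}(2h^2-g^2).
\end{equation}
In the Standard Model, where $h=0$, it is always relevant.

From now on assume
\begin{equation}\label{hyp}
0<g'<g,\qquad g_s^2\geq2g^2,
\end{equation}
as is the case for the measured couplings at the weak scale. The quark
block has squared norm $36-\zeta_1-\zeta_2$. Its color singlet part has
Casimir $c$. The remainder, $B'$, has Casimir at least $\frac43g_s^2$, and
so has $Z$, which occurs twice in $B$. Add these contributions to
(\ref{lep}). By (\ref{hyp}),
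$$
\tfrac43g_s^2-c>g^2,\qquad \tfrac83g_s^2-c-t>g^2,\qquad
\tfrac83g_s^2+t-3c>5g^2>\delta .
$$
With $V_0=42c+3t$ we obtain, for every $B$,
\begin{equation}\label{master}
V_{SM}\geq V_0+\delta y+5g^2\zeta_2-2g^2\|P_s\|^2+g^2(\zeta_1+\|B'\|^2),
\end{equation}
with equality if $Z=B'=0$. This is enough to locate the true vacuum of the
Standard Model.

\begin{theorem}
For trivial $G_F$, and under (\ref{hyp}),
$$
\min V=V_0+\delta s^2-\tfrac12g^2(3+s)^2,\qquad s=\min(1,\,g^2/3g'^2).
$$
At every global minimum color is unbroken and all four electroweak vector
mesons are massive.
\end{theorem}

\noindent{\it Proof.} Let $1\geq p_1\geq\dots\geq p_6$ be the singular
values of $P$. An antisymmetric $3\times3$ matrix has two equal singular
values and one that vanishes. So $P_s$ has four singular values equal to
$\|P_s\|/2$, and von Neumann's trace inequality gives
$$
\|P_s\|^2=\tr P_s^\dagger P\leq\tfrac12\|P_s\|(3+p_4).
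$$
Also $PP^\dagger\leq1-MM^\dagger$, and $M$ has three columns. Hence
$p_4^2\leq3-\|M\|^2=y+\zeta_2$. Then (\ref{master}) implies
$V\geq V_0+\delta p_4^2-\frac12g^2(3+p_4)^2$. On $[0,1]$ the right side
has its only minimum at $p_4=s$.

To attain the bound, take the quark block to be a color singlet. The
tensor $\varepsilon\otimes\varepsilon$ on the first two lepton doublets is
symmetric and unitary, so it equals $\sum_{j=1}^4v_jv_j^T$ in some
orthonormal basis. Put $P=\sum_{j=1}^3v_jv_j^T+s\,v_4v_4^T$. Join $v_4$ to
one of the $e^c$ by the matrix
$$
\begin{pmatrix}s&\sqrt{1-s^2}\\ \sqrt{1-s^2}&-s\end{pmatrix},
$$
and join the two members of the third doublet to the other two $e^c$. Then
$y=s^2$ and $\|P_s\|=(3+s)/2$.

Every minimum has $Z=B'=0$ and $y=s^2$, so that $E\neq0$ and $M\neq0$. An
unbroken generator must annihilate the isosinglet $E$, so it has no
hypercharge component. It must also annihilate $M$, which consists of
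isodoublets, so it is zero. By (\ref{RR}) the electroweak mass matrix is
positive definite. \hfill$\Box$

\section{The Stable Vacuum}

One candidate remains, $G_F=SO(3)$. Let $\cM$ be the set of boundary
conditions with $Z=0$ that have the following form. The quark block is a
singlet of color and flavor, given by a $2\times2$ unitary matrix that
joins $q$ to $(u^c,d^c)$. The lepton block is an $SU(2)_W$ rotation of one
that conserves charge and has $n,m\propto\bf1$. On $\cM$ we have $V=V_0$.

\begin{theorem}
Let $G_F=SO(3)$ and $h^2>g^2/2$, and assume (\ref{hyp}). Then $\cM$
consists of local minima of $V$, and the Hessian is positive in all
directions normal to $\cM$. If also $h^2>(7g^2-9g'^2)/8$, then $\cM$ is
exactly the set of global minima. The second condition follows from the
first when $\sin^2\theta_W\geq\frac14$.
\end{theorem}

\noindent{\it Proof.} Write $M=v\otimes{\bf1}+M'$, where $v$ is an
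isospinor and $M'$ is traceless in flavor. Rotate $v$ into the $e$
direction. The $e$ rows $M_e$ of $M$ then satisfy
$\|M_e\|^2\geq3|v|^2=\|M\|^2-\|M'\|^2$. The three $e$ rows of $B$ are unit
vectors, so by (\ref{rows})
\begin{equation}\label{erow}
\|a\|^2+\|P_{ee}\|^2\leq3-\|M_e\|^2\leq\|M'\|^2+y+\zeta_2 .
\end{equation}
Let $B''$ collect the parts of $P_{\nu\nu}$ and of the quark block that
are not flavor singlets. Every nontrivial flavor representation has
Casimir at least $2h^2$, and $P_s$ is a flavor triplet. Therefore
$$
V_F\geq2h^2\big(\|P_s\|^2+2\|M'\|^2+\|B''\|^2\big).
$$
Put $\mu=4\max(g^2-h^2,0)$, so that $\mu<2g^2<4h^2$. Since
$\|P_s\|^2\leq2\|a\|^2$, we have $2(h^2-g^2)\|P_s\|^2\geq-\mu\|a\|^2$.
Combining this with (\ref{master}) and (\ref{erow}),
\begin{align}
V-V_0\geq{}&(4h^2-\mu)\|M'\|^2+(\delta-\mu)y+\mu\|P_{ee}\|^2\nonumber\\
&+(5g^2-\mu)\zeta_2+g^2(\zeta_1+\|B'\|^2)+2h^2\|B''\|^2 .\label{sos}
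\end{align}
The second condition of the theorem ensures that $\delta>\mu$. If it
holds, then $V\geq V_0$, and equality requires $M',E,Z,B',B''$ to vanish.
By (\ref{erow}) so do $a$ and $P_{ee}$, and $B$ lies in $\cM$.

Near $\cM$ the second condition is not needed. The $e$ rows of $B$ are
orthogonal to the $e^c$ rows, which to first order in the distance from
$\cM$ gives $v_e^*P_{ee}+v_eE^*=0$, with $|v_e|=1$. Thus $\|P_{ee}\|^2=y$
to second order, and the second and third terms of (\ref{sos}) combine to
$\delta y$. The resulting quadratic form vanishes only if the same blocks
vanish to first order, that is, only along $\cM$. \hfill$\Box$

\medskip
Every point of $\cM$ has the form $b\otimes\bf1$, with $b$ acting on the
Racs and $\bf1$ on the Dis. The factorization from which Fr\o nsdal
started is not a property of a general $B$; it is selected by the flow.

The photon is not yet safe. Each block singles out a direction in isospin
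space, $\hat n_q$ for the quarks and $\hat n_\ell$ for the leptons, and
conserves its own charge $\hat n\cdot\vec T+Y$. Up to $SU(2)_W$ rotations
and the phases of the five kinds of fields, the points of $\cM$ differ
only by the angle $\theta$ between these directions. The photon is
massless only if $\theta=0$. As $V$ does not depend on $\theta$, the
question is decided at the next order.

\begin{theorem}
For $h^2>g^2/2$, and under (\ref{hyp}), the motion along $\cM$ is, to
leading order,
$$
\frac{d\theta}{d\tau}=-\frac{15\,g^2g'^2}{(16\pi^2)^2}\,\sin\theta .
$$
The attractive fixed point is $\theta=0$.
\end{theorem}

\noindent{\it Derivation.} By Theorem 4, the slow motion is the orthogonal
projection on $\cM$ of the fourth order terms in the flow. A term that
involves only one block of $B$ conserves the charge of that block, and so
it cannot tilt its $\hat n$. A tadpole can only produce a background
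$A_z(z)$, which is a gauge transformation of both blocks together. There
remains the self energy of the leptons with a quark loop in the gauge
propagator, and the same graph with the roles exchanged.

The part of a fermion loop that depends on $B$ has two reflected
propagators. In the gauge $A_z=0$ it adds $-\tr(T^a\tilde T^b)\,W$ to the
kinetic operator of the gauge field. Here $W$ is the flat space correlator
of the current of a Weyl field of unit charge, taken between $x$ and
$\bar x'$. The usual vacuum polarization, $-(\ln p^2)/24\pi^2$, gives at
$|k|=1$
$$
\begin{pmatrix}W_T\\ W_L\end{pmatrix}=\frac1{24\pi^2}\int_1^\infty d\omega
\begin{pmatrix}\omega^2-1\\ \omega^2\end{pmatrix}e^{-\omega(z+z')} .
$$
As a check, $W_Tf=f/24\pi^2z^2$, which reproduces the second term of
(\ref{RR}).

Up to terms independent of $B$, the propagator changes by
$\delta D^{ab}=-24\pi^2L^2m^2_{ab}\,DWD$. With the direct fermion
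propagator this contributes nothing: in Feynman gauge $\delta D$ is
regular at coincident points, and the kernel $K$ is again antisymmetric
and homogeneous. With the reflected one we use (\ref{J}). The Laplace
transforms of $D_Tf$ and $D_Lf$ are $1/2(\omega+1)^2$ and
$1/\omega(\omega+1)$, so
$$
\delta J^{ab}=-\frac{L^2m^2_{ab}}{4\pi^2}\int_1^\infty d\omega
\Big[\frac{\omega-1}{2(\omega+1)^3}+\frac1{(\omega+1)^2}\Big]
=-\frac{5L^2m^2_{ab}}{32\pi^2}.
$$
By (\ref{Jflow}) and (\ref{RR}), both blocks therefore move along the
gradient of
$$
{\cal U}=\tfrac{15}4L^4\tr(m_q^2m_\ell^2),
$$
where $m_q^2$ and $m_\ell^2$ are their contributions to (\ref{RR}).

As a quadratic form in the weak fields $\vec W$ and the hypercharge field
$A_Y$, each of these is
\begin{equation}\label{form}
48\pi^2L^2m^2=w_\perp g^2|\vec W_\perp|^2
+w_\parallel(g\,\hat n\cdot\vec W-g'A_Y)^2 .
\end{equation}
A Dirac pair contributes $(\frac12,\frac12)$ to $(w_\perp,w_\parallel)$,
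and a neutrino contributes $(\frac12,1)$. The totals are $(9,9)$ for the
quarks and $(3,\frac92)$ for the leptons. Hence
$$
{\cal U}={\rm const}+\frac{15}4\,\frac{81g^2g'^2\cos\theta}{(48\pi^2)^2}.
$$
Tilting one block through an angle $\epsilon$ gives
$\|\delta B\|^2=w_\perp\epsilon^2$. Thus
$d\theta/d\tau=(\frac19+\frac13)\,d{\cal U}/d\theta$, which is the stated
equation. \hfill$\Box$

\medskip
Together, Theorems 2, 4 and 5 answer the question of the Introduction.
Assume (\ref{hyp}) and leave aside the borderline $h^2=g^2/2$. {\it Among
the anomaly free models (a)--(c), a stable vacuum that conserves electric
charge exists if and only if $G_F=SO(3)$ and $h^2>g^2/2$.} Flavor gauge
fields, which were an option in \cite{Fr}, are here what keeps the photon
massless.

\section{Masses and Other Predictions}

At $\theta=0$ the unbroken group is $SU(3)\times U(1)_Q\times SO(3)$.
Adding the two forms (\ref{form}) gives
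$$
m^2(W^\pm)=\frac{g^2}{4\pi^2L^2},\qquad
m^2(Z)=\frac{9(g^2+g'^2)}{32\pi^2L^2},
$$
so that $m^2(W)/m^2(Z)\cos^2\theta_W=8/9$.

The fermion masses are $\kappa\xi/L$, by Theorem 1. An unbroken simple
factor contributes its Casimir to $\xi$. The electroweak contribution is
$g'^2Y_LY_R$ for a charged fermion, and $-(g^2+g'^2)/4$ for a neutrino.
Thus
\begin{align*}
m_\nu L&=\kappa\big(2h^2-\tfrac14g^2-\tfrac14g'^2\big),&
m_uL&=\kappa\big(2h^2+\tfrac43g_s^2+\tfrac19g'^2\big),\\
m_eL&=\kappa\big(2h^2+\tfrac12g'^2\big),&
m_dL&=\kappa\big(2h^2+\tfrac43g_s^2-\tfrac1{18}g'^2\big).
\end{align*}
The neutrinos are Majorana particles. They are the lightest fermions, and
stability forbids them to be massless, for it implies
$m_\nu L>\kappa(3g^2-g'^2)/4$. Eliminating the couplings gives the sum
rule
$$
m_e-m_\nu=L\big(\tfrac12m^2(Z)-\tfrac38m^2(W)\big).
$$
No Yukawa coupling and no adjustable vacuum value enters these formulas.

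The limits of the result should be stated. All these masses vanish with
the curvature, the generations are degenerate, and the flavor vector
mesons are massless. The observed spectrum needs a further source of mass,
such as the vacuum values of order 100 GeV contemplated in \cite{Fr}, and
those are not derived here. When bulk masses are much larger than $g^2/L$
it is they that fix the boundary condition. What has been determined is
the vacuum of the composite theory before any such masses are supplied.
Within that theory I have not classified all local minima of $V$. Nor have
I decided whether $\cM$ is the global minimum in the window
$g^2/2<h^2\leq(7g^2-9g'^2)/8$, which is present only for
$\sin^2\theta_W<\frac14$.

\begin{thebibliography}{99}
\bibitem{Fr} C. Fr\o nsdal, Singletons and neutrinos, hep-th/9911241.
\bibitem{AL} B. Allen and C. A. L\"utken, Commun. Math. Phys. {\bf106}
(1986) 201.
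\bibitem{RR} R. Rattazzi and M. Redi, Gauge boson mass generation in
AdS$_4$, arXiv:0908.4150.
\bibitem{PG} M. Porrati and L. Girardello, The three dimensional dual of
4D chirality, arXiv:0908.3487.
\bibitem{CDDS} R. Ciccone, F. De Cesare, L. Di Pietro and M. Serone, QCD
in AdS, arXiv:2511.04752.
\bibitem{DG} F. De Cesare and S. Giombi, Conformal QED in AdS as a BCFT,
arXiv:2607.19464.
\bibitem{BHJM} D. Baumann, K. Hinterbichler, C. R. T. Jones and N.
Meurrens, Bootstrapping weakly broken gauge theories in (A)dS,
arXiv:2609.38308.
\bibitem{DLN} L. Di Pietro, S. C. Lanza and P. Niro, Symmetry breaking in
QED$_3$ from anti-de Sitter space, arXiv:2612.19013.
\bibitem{FGK} S. Fredenhagen, M. R. Gaberdiel and C. A. Keller, Bulk
induced boundary perturbations, J. Phys. A {\bf40} (2007) F17.
\bibitem{LMR} E. Lauria, M. Milam and B. C. van Rees, Perturbative RG
flows in AdS: an \'etude, arXiv:2309.10031.
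\bibitem{FF} M. Flato and C. Fr\o nsdal, One massless particle equals two
Dirac singletons, Lett. Math. Phys. {\bf2} (1978) 421.
\bibitem{St} D. Sternheimer, arXiv:2304.07814.
\bibitem{Wi} E. Witten, An $SU(2)$ anomaly, Phys. Lett. B {\bf117} (1982)
324.
\bibitem{KM} R. Kuchimanchi and R. N. Mohapatra, Phys. Rev. D {\bf66}
(2002) 051301.
\bibitem{RVW} M. Reig, J. W. F. Valle and F. Wilczek, $SO(3)$ family
symmetry and axions, arXiv:1805.08048.
\bibitem{RDS} S. Raby, S. Dimopoulos and L. Susskind, Tumbling gauge
theories, Nucl. Phys. B {\bf169} (1980) 373.
\bibitem{Pe} M. E. Peskin, Nucl. Phys. B {\bf175} (1980) 197.
\bibitem{Pr} J. Preskill, Nucl. Phys. B {\bf177} (1981) 21.
\bibitem{Zee} A. Zee, Phys. Lett. B {\bf93} (1980) 389.
\end{thebibliography}
\end{document}
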